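\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\BMS}{\mathrm{BMS}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\operatorname{dist}}

\title[A short proof of uniform exponential mixing]
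{A short proof of uniform exponential mixing for convex cocompact
congruence subgroups of $\SL_2(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G<\SL_2(\Z)$ be non-elementary and convex cocompact. Oh and Winter
proved an asymptotic formula for the matrix coefficients of
$L^2(\G(q)\ba\SL_2(\R))$ whose error decays at an exponential rate
independent of $q$. We give a short proof, valid for every $q$ and with the
factor $q^3$ in the error. We let the transfer operator act on a Sobolev
space of the Patterson--Sullivan measure. There its resolvent can be
estimated using words of bounded length, whatever the frequency and the
level. Apart from classical facts about Schottky groups, the only input is
that the Cayley graphs of $\G$ modulo $q$ are expanders.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniform exponential mixing}
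Let $G=\SL_2(\R)$ and $a_t=\operatorname{diag}(e^{t/2},e^{-t/2})$. Consider a
finitely generated, non-elementary subgroup $\G<\SL_2(\Z)$ without parabolic
elements. Write $\delta$ for the Hausdorff dimension of its limit set, and
$\G(q)$ for the kernel of reduction modulo $q$ on $\G$. The quotient
$\G(q)\ba G$ carries the Haar measure $dg$, the Bowen--Margulis--Sullivan
measure $m^{\BMS}$, and the Burger--Roblin measures $m^{\BR}$ and
$m^{\BR_*}$; see \S\ref{ss:coord}. Test functions are real valued, and their
$C^1$ norms refer to a left invariant metric on $G$.

Our aim is to give a simple proof of the following theorem.

\begin{theorem}\label{main}
There is $\eta>0$ such that for all $q\ge1$, $t\ge0$ and
$\psi_1,\psi_2\in C_c^1(\G(q)\ba G)$,
\begin{equation}\label{haar}
e^{(1-\delta)t}\int_{\G(q)\ba G}\psi_1(ga_t)\psi_2(g)\,dg
=\frac{m^{\BR}(\psi_1)\,m^{\BR_*}(\psi_2)}{m^{\BMS}(\G(q)\ba G)}
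+O\bigl(q^3\|\psi_1\|_{C^1}\|\psi_2\|_{C^1}e^{-\eta t}\bigr).
\end{equation}
The implied constant depends only on $\G$ and on a compact set
$Q\subset\G\ba G$ containing the projections of the two supports.
\end{theorem}

The same computation gives the corresponding statement for $m^{\BMS}$.

\begin{theorem}\label{mainbms}
In the same setting, with an implied constant depending only on $\G$,
\begin{equation}\label{bms}
\int_{\G(q)\ba G}\psi_1(ga_t)\psi_2(g)\,dm^{\BMS}(g)
=\frac{m^{\BMS}(\psi_1)\,m^{\BMS}(\psi_2)}{m^{\BMS}(\G(q)\ba G)}
+O\bigl(q^3\|\psi_1\|_{C^1}\|\psi_2\|_{C^1}e^{-\eta t}\bigr).
\end{equation}
\end{theorem}

\begin{rmk}
\begin{enumerate}
\item These are Theorems 1.1 and 1.5 of Oh and Winter \cite{OW}. There $q$ is
square free and prime to some $q_0$, and $q^3$ is replaced by $q^C$ with $C$
unspecified. A way to drop the square-free condition was found by Bourgain,
Kontorovich and Magee in the appendix to \cite{MOW}.
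\item We do not assume that $\psi_1,\psi_2$ are invariant under $-e$.
\item The applications to resonances given in \cite{OW} are not discussed here.
\end{enumerate}
\end{rmk}

\subsection{Expanding covers}
Call $\G<G$ a \emph{Schottky group} if it is free of finite rank at least two,
on a symmetric generating set $\cA$, and there are pairwise disjoint closed
arcs in $\partial\mathbb H^2$, one for each $c\in\cA$, such that $c$ maps the
complement of the arc of $c^{-1}$ onto the interior of the arc of $c$. For a
subgroup $\G'$ of finite index, let $\rho$ be the unitary representation of
$\G$ on $V=\ell^2(\G'\ba\G)$ by right translations. Call $\G'$
\emph{$\kappa$-expanding} if
\begin{equation}\label{expand}
\max_{c\in\cA}|\rho(c)v-v|\ge\kappa|v|
\qquad\text{for all $v\in V$ orthogonal to the constants.}
\end{equation}

\begin{theorem}\label{general}
Let $\G<G$ be a Schottky group and let $\kappa>0$. Then \eqref{haar} and
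\eqref{bms} hold with $\G(q)$ replaced by any $\kappa$-expanding subgroup
$\G'$, and $q^3$ by $[\G:\G']$. The rate $\eta$ depends only on $\G$ and
$\kappa$, and the implied constants only on $\G$, $\kappa$ and $Q$.
\end{theorem}

Arithmetic enters only through the next theorem, which takes the place of the
$\ell^2$-flattening lemma quoted in \cite{OW}. For square-free $q$ it is due
to Bourgain, Gamburd and Sarnak \cite{BGS1}.

\begin{theorem}[Bourgain--Varj\'u {\cite[Theorem 1]{BV}}]\label{bv}
If a finite symmetric set $\cA\subset\SL_2(\Z)$ generates a Zariski dense
subgroup $\G$, then the Cayley graphs of $\G/\G(q)$ with respect to $\cA$,
for $q\ge1$, form a family of expanders.
\end{theorem}

By the discrete Cheeger inequality \cite[Theorem 2.4]{HLW}, this says that
\eqref{expand} holds for all $\G'=\G(q)$ with a single $\kappa>0$.

\begin{proof}[Proof that Theorem \ref{general} implies Theorems \ref{main} and
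\ref{mainbms}]
The group $\G_0=\G(3)$ is torsion free, convex cocompact and not cocompact.
Hence it is a Schottky group (\cite{Bu}, \cite[Theorem 15.3]{Bo}). Being
non-elementary, it is Zariski dense. So Theorems \ref{general} and \ref{bv}
give both formulas on $\G_0(q)\ba G$, since $[\G_0:\G_0(q)]\le q^3$. Pulling
$\psi_1,\psi_2$ back from $\G(q)\ba G$ preserves their norms, and multiplies
the integral and the main term by the same number $[\G(q):\G_0(q)]\ge 1$.

Finally, $m^{\BMS}$ has compact, flow invariant support in $\G\ba G$. After
multiplying by a fixed cutoff we may therefore use one fixed $Q$ in
\eqref{bms}.
\end{proof}

\subsection{On the proof}
The argument of \cite{OW} codes the flow by Markov sections. At high
frequencies it constructs Dolgopyat operators and invariant cones, following
\cite{Do1,St}. At low frequencies it runs the $\ell^2$-flattening argument of
\cite{BGS2} on words of length about $\log q$. It then passes from
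\eqref{bms} to \eqref{haar} by an effective form of Roblin's transversal
argument \cite{Ro}. The later papers \cite{MOW,Sa1,Sa2} keep the two-part
scheme of Dolgopyat's method and flattening. The closest result to Theorem
\ref{general} is that of Soares \cite{So}, who obtains a uniform resonance-free
strip for covers whose Schreier graphs are two-sided expanders. He does not
treat matrix coefficients. At high frequencies he quotes an estimate of Magee
and Naud \cite{MN}, which rests on the Fourier decay theorem of \cite{BD}.

Our proof needs no Markov sections, Dolgopyat operators, flattening on long
words, Fourier decay or transversal argument. It also does not use the
Ruelle--Perron--Frobenius theorem or any previous mixing theorem.

In Section 2 we define a twisted transfer operator $\cL_z$ and measure
regularity by the Dirichlet form
$\iint|f(x)-f(y)|^2|x-y|^{-2}\,d\mu\,d\mu$, where $\mu$ is the
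Patterson--Sullivan measure. In Section 3 we bound $(1-\cL_{ib})^{-1}$
directly. Suppose that $\cL_{ib}f$ is close to $f$. Then $f$ varies little
below the scale $1/|b|$, and $f$ is almost invariant under a twisted action of
$\G$. Apply this invariance to $c^N$ and $c^{-N}$, with $c$ a generator and
$N$ a constant. For $b$ away from $0$ it forces $f$ to oscillate in two
incompatible ways. For $b=0$ it makes $f$ almost constant, and \eqref{expand}
applies. Section 4 turns the resolvent bound into a renewal theorem. Section 5
writes the matrix coefficient as an integral of renewal sums.

Several ideas are borrowed. Frequency dependent norms and the comparison of two
inverse branches are Dolgopyat's \cite{Do1}, and were brought to Schottky
groups by Naud \cite{Na}. Bounding a resolvent by excluding approximate
eigenfunctions goes back to \cite{Do2}. Integrated moduli of continuity appear
in \cite{Ke}. Sobolev spaces are used for twisted operators with smooth
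reference measures in \cite{Ts} and, with words of length about $\log|b|$, in
\cite{CF}. That Ahlfors regularity suffices for the cancellation is the point
of view of \cite{DJ}. That a locally constant unitary twist does not disturb it
was observed in \cite{OW}, and that expansion is needed only near $b=0$ in
\cite{So}. Counting by renewal theory is due to Lalley \cite{La}. The
contribution of this paper is the bounded-length argument of Section 3,
together with the direct route from it to \eqref{haar}.

\section{Twisted transfer operators}

From now on $\G$ is a Schottky group and $\G'$ is $\kappa$-expanding. Implied
constants may depend on $\G$ and $\kappa$, and on the parameters $\e,b_1,R,Q$
where these occur. They never depend on $\G'$, on the frequency $b$, on $t$,
or on the length of a word.

\subsection{Coordinates and measures}\label{ss:coord}
We work on the unit circle $S\subset\R^2$, which double covers
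$\partial\mathbb H^2=S/\pm$. For $g\in G$ and $x,y\in S$ put
\[
g\cdot x=\frac{gx}{|gx|},\qquad g'(x)=|gx|^{-2},\qquad d(x,y)=|\det(x,y)|.
\]
Then $g'$ is the derivative of the action of $g$ on $S$, and $d$ is a metric on
$S/\pm$ comparable to $\min|x\pm y|$. Since $g$ preserves determinants,
\begin{equation}\label{mob}
d(g\cdot x,g\cdot y)^2=g'(x)\,g'(y)\,d(x,y)^2 .
\end{equation}

An even measure $\lambda$ on $S$ is \emph{conformal of dimension $\sigma$} if
$d\lambda(\g\cdot x)=\g'(x)^\sigma d\lambda(x)$ for all $\g\in\G$. Arc length
$\Leb$ is conformal of dimension $1$. The lift $\mu$ of the
Patterson--Sullivan measure based at $i\in\mathbb H^2$ is conformal of
dimension $\delta$. Its support $\Lambda$ is the preimage of the limit set.

To $(x,y,s)\in S\times S\times\R$ with $d(x,y)>0$ we attach the matrix in $G$
with columns $v_+=e^{s/2}x/\det(x,y)$ and $v_-=e^{-s/2}y$. This is a two-to-one
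covering of $G$. It identifies functions on $G$ with functions of $(x,y,s)$
that are even in $x$. In these coordinates
\begin{equation}\label{action}
\g\,(x,y,s)\,a_t=(\g\cdot x,\ \g\cdot y,\ s+t+\log\g'(y)).
\end{equation}
Given conformal measures $\lambda_\pm$ of dimensions $\sigma_\pm$, let
$m^{\lambda_+,\lambda_-}$ be the image in $G$ of
\begin{equation}\label{measures}
d(x,y)^{-2\sigma_+}\,e^{(\sigma_+-\sigma_-)s}\,
d\lambda_+(x)\,d\lambda_-(y)\,ds .
\end{equation}
It is left $\G$-invariant, so it descends to $\G'\ba G$. We set
\[
dg=dm^{\Leb,\Leb},\qquad m^{\BMS}=m^{\mu,\mu},\qquad
m^{\BR}=m^{\Leb,\mu},\qquad m^{\BR_*}=m^{\mu,\Leb}.
\]
The density in \eqref{measures} is $|v_+|^{2\sigma_+}|v_-|^{2\sigma_-}$, and
$2\log|v_\pm|$ are the Busemann functions $\beta_{g^\pm}(i,gi)$. So these are
the measures of \cite{OW}, lifted to $G$. Rescaling $\Leb$ or $\mu$ affects
only the implied constants in \eqref{haar} and \eqref{bms}.

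\subsection{Schottky groups}
Let $I_c\subset S$ be the preimage of the arc of $c\in\cA$, and let
$I=\bigcup_cI_c$. Each $I_c$ consists of two antipodal arcs. We call the
components of $I$ \emph{basic arcs}; each has positive $\mu$-measure. A
\emph{double arc} is the union of two consecutive basic arcs and the gap
between them.

For a reduced word $\g=c_1\cdots c_n$ of length $|\g|=n\ge1$, put
\[
I_\g=c_1\cdots c_{n-1}\cdot I_{c_n},\qquad
J_\g=I\setminus I_{c_n^{-1}},\qquad \ell_\g=\|\g\|^{-2}.
\]
For the empty word put $J_e=I$. The sets $I_\g$ with $|\g|=n$ are disjoint and
cover $\Lambda$, and they decrease when $\g$ is extended to the right.
Moreover $\Lambda\cap I_\g=\g\cdot(\Lambda\cap J_\g)$, and $\g$ maps
$S\setminus I_{\g^{-1}}$ into $I_{c_1}$.

We use the following classical facts (\cite{Pa,Su}; see also
\cite[Chapters 14--15]{Bo} and \cite[\S2]{BD}). We have $0<\delta<1$, and
there is $\theta\in(0,1)$ such that
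\begin{equation}\label{classical}
\ell_\g\ll\theta^{|\g|}\quad(\g\in\G),\qquad\qquad
\mu(B(x,r))\asymp r^\delta\quad(x\in\Lambda,\ 0<r\le1).
\end{equation}

\begin{lem}\label{dist}
Let $\e>0$ and $\g\ne e$. On the set where $d(x,I_{\g^{-1}})\ge\e$ we have
$\g'(x)\asymp\ell_\g$ and $|(\log\g')'(x)|\ll1$.
\end{lem}

\begin{proof}
Fix two non-parallel vectors in $S\setminus I$. One of them, $w$, satisfies
$|\g^{-1}w|\gg\|\g^{-1}\|=\|\g\|$. Since $\g^{-1}\cdot w\in I_{\g^{-1}}$,
\[
\|\g\|\ge|\g x|\ge|\det(\g x,w)|=|\det(x,\g^{-1}w)|\gg\e\|\g\| .
\]
The derivative of $\log|\g x|$ along $S$ is at most $\|\g\|/|\g x|$.
\end{proof}

The lemma applies on $J_\g$ with a fixed $\e$. Hence
$\mu(I_\g)\asymp\ell_\g^\delta$, and
\begin{equation}\label{sum}
\sum_{|\g|=n}\ell_\g^\delta\ll1,\qquad\qquad
\operatorname{diam}_d(I_\g)\ll\theta^{|\g|}.
\end{equation}

Define a positive function $h$ on $I$, smooth on each basic arc, by
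\[
h(y)=\int_{S\setminus I_c}d(x,y)^{-2\delta}\,d\mu(x)\qquad(y\in I_c).
\]
Scale $\mu$ so that $\nu=h\mu$ is a probability measure. Substituting
$\g\cdot x$ for $x$ and using \eqref{mob} gives
\begin{equation}\label{hid}
\g'(y)^\delta\,h(\g\cdot y)=\int_{I_{\g^{-1}}}d(x,y)^{-2\delta}\,d\mu(x)
\qquad(\g\ne e,\ y\in S\setminus I_{\g^{-1}}).
\end{equation}
Let $p_\g(y)=\g'(y)^\delta h(\g\cdot y)/h(y)$ on $J_\g$, and $p_\g=0$
elsewhere. By \eqref{hid} and by conformality respectively,
\begin{equation}\label{markov}
\sum_{|\g|=n}p_\g=1\ \text{ on }I,\qquad\qquad
\sum_{|\g|=n}\int p_\g(y)\,F(\g\cdot y)\,d\nu(y)=\int F\,d\nu .
\end{equation}
Put $\tau=\log(c^{-1})'$ on $I_c$, and $\bar\tau=\int\tau\,d\nu$. The chain rule
and \eqref{markov} give $n\bar\tau=-\sum_{|\g|=n}\int p_\g\log\g'\,d\nu$. This
is positive for large $n$, so $\bar\tau>0$.

\subsection{Transfer operators and the Sobolev space}
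Recall that $V=\ell^2(\G'\ba\G)$. For $z\in\C$ and $f:\Lambda\to V$, define
$\cL_z$ by the case $n=1$ of the formula
\[
\cL_z^nf(x)=\sum_{|\g|=n}p_\g(x)\,\g'(x)^z\,\rho(\g)^{-1}f(\g\cdot x).
\]
The general case follows from the chain rule. Write $\|\cdot\|$ and
$\la\cdot,\cdot\ra$ for the norm and inner product of $L^2(\nu;V)$. By
\eqref{markov} and Jensen's inequality,
\begin{equation}\label{l2}
\|\cL_{ib}f\|\le\|f\|\quad(b\in\R),\qquad\qquad
\|\cL_z^nf\|\ll\theta^{n\Re z}\|f\|\quad(0\le\Re z\le1).
\end{equation}

Let $\one\in V$ be the positive constant function of norm one, and let $P$ be
the orthogonal projection of $V$ onto $\C\one$. Put
$\Pi f=P\int f\,d\nu=\la f,\one\ra\one$. Then $\cL_0\Pi=\Pi\cL_0=\Pi$.

For $K\subset S$ define
\[
D_K(f)=\iint_{K\times K}\frac{|f(x)-f(y)|^2}{|x-y|^2}\,d\mu(x)\,d\mu(y),
\qquad D=D_S .
\]
Let $\cH=\{f\in L^2(\nu;V):D(f)<\infty\}$. It contains the Lipschitz functions,
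and it is a Hilbert space for each of the equivalent norms
\[
\|f\|_b^2=\|f\|^2+\la b\ra^{\delta-2}D(f),\qquad \la b\ra=1+|b| .
\]
We write $\|\cdot\|_b$ for the operator norm as well. Multiplication by a
scalar Lipschitz function $\chi$ has norm $O(\|\chi\|_{\Lip})$, uniformly in
$b$; here $\|\cdot\|_{\Lip}$ is the supremum norm plus the Lipschitz constant.

The reason for this choice of $D$ is that every single long word contracts it.

\begin{lem}\label{contract}
Let $\g=c_1\cdots c_n$ be reduced, and let $K$ be a basic or double arc
disjoint from $I_{c_n^{-1}}$. Then
$D_K(f\circ\g)\ll\ell_\g^{2-2\delta}D_{I_\g}(f)$.
\end{lem}

\begin{proof}
The arc $K$ has length less than $\pi$, and $\g\cdot K\subset I_\g$. On $K$,
Lemma \ref{dist} gives $|\g\cdot x-\g\cdot y|\ll\ell_\g|x-y|$ and
$d\mu(x)\ll\ell_\g^{-\delta}d\mu(\g\cdot x)$. Now change variables.
\end{proof}

We can now state the main technical result.

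\begin{theorem}\label{resolvent}
There is $\eta_0\in(0,1)$, depending only on $\G$ and $\kappa$, such that
$1-\cL_z$ is invertible on $\cH$ whenever $z\ne0$ and $|\Re z|\le\eta_0$, with
\[
\|(1-\cL_z)^{-1}\|_{\Im z}\ll1+|z|^{-1}.
\]
The inverse is meromorphic in $z$, with a simple pole at $0$ of residue
$\Pi/\bar\tau$.
\end{theorem}

\section{Almost invariant functions}

In this section we prove Theorem \ref{resolvent}. We begin with a
Lasota--Yorke inequality.

\begin{lem}\label{LY}
For $b\in\R$, $n\ge1$ and $f\in\cH$ we have
$D(\cL_{ib}^nf)\ll\theta^nD(f)+\la b\ra^{2-\delta}\|f\|^2$. In particular
$\|\cL_{ib}^n\|_b\ll1$.
\end{lem}

\begin{proof}
Pairs $x,y$ in different basic arcs contribute $O(\|f\|^2)$, by \eqref{l2}.
Let $x,y$ lie in one basic arc $J$, and sum below over the words of length $n$
with $J\subset J_\g$. By Lemma \ref{dist}, the weight $W_\g=p_\g\,(\g')^{ib}$
satisfies
\[
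|W_\g(y)|\ll\ell_\g^\delta,\qquad
|W_\g(x)-W_\g(y)|\ll\ell_\g^\delta\min(1,\la b\ra|x-y|).
\]
So \eqref{sum} and the Cauchy--Schwarz inequality give
\[
|\cL_{ib}^nf(x)-\cL_{ib}^nf(y)|^2\ll\sum_\g\ell_\g^\delta
\Bigl(|f(\g\cdot x)-f(\g\cdot y)|^2
+\min(1,\la b\ra|x-y|)^2\,|f(\g\cdot x)|^2\Bigr).
\]
Divide by $|x-y|^2$ and integrate over $J\times J$. By Lemma \ref{contract},
the first terms contribute
$\ll\sum_\g\ell_\g^{2-\delta}D_{I_\g}(f)\ll\theta^nD(f)$. For the second terms,
summing \eqref{classical} over dyadic annuli gives
\[
\int\min(|x-y|^{-2},\la b\ra^2)\,d\mu(y)\ll\la b\ra^{2-\delta},
\]
while $\sum_\g\ell_\g^\delta\int_J|f(\g\cdot x)|^2d\mu(x)\ll\|f\|^2$.
\end{proof}

Since $\cL_{z+\zeta}f=\cL_z(e^{-\zeta\tau}f)$, the family $\cL_z$ is entire on
$\cH$, and
\begin{equation}\label{perturb}
\|\cL_{ib+\zeta}-\cL_{ib}\|_b\ll|\zeta|\qquad(b\in\R,\ |\zeta|\le1).
\end{equation}
It therefore suffices to work on the imaginary axis.

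\begin{prop}\label{apriori}
Let $b_1>0$ and $f\in\cH$. Suppose that either {\rm(i)} $|b|\ge b_1$, or
{\rm(ii)} $b=0$ and $\Pi f=0$. Then $\|f\|_b\ll\|f-\cL_{ib}f\|_b$. In case
{\rm(ii)} the constant does not depend on $b_1$.
\end{prop}

\begin{proof}[Proof that Proposition \ref{apriori} implies Theorem
\ref{resolvent}]
The powers of $\cL_{ib}$ are bounded, so $1-\cL_{ib}$ is a norm limit of the
invertible operators $1-r\cL_{ib}$, $r\uparrow1$. An operator that is bounded
below and is a norm limit of invertible operators is invertible. So $1-\cL_{ib}$
has a uniformly bounded inverse, on $\cH$ in case (i) and on $\ker\Pi$ in case
(ii).

Put $A_z=1-\cL_z+\Pi$. By case (ii) and \eqref{perturb}, $A_z^{-1}$ is
holomorphic with $\|A_z^{-1}\|_0\ll1$ on a disc about $0$ of radius $\gg1$.
Also $A_0^{-1}\Pi=\Pi A_0^{-1}=\Pi$. The bounded holomorphic function
$k(z)=1-\la A_z^{-1}\one,\one\ra$ thus satisfies
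\[
k(0)=0,\qquad k'(0)=\la\cL_0(\tau\one),\one\ra=\bar\tau>0 .
\]
By Cauchy's estimates, $|k(z)|\gg|z|$ on a disc $|z|\le r_0$ with
$1\ll r_0\le1$. As $\Pi A_z^{-1}\Pi=(1-k(z))\Pi$, multiplying out shows that
\[
(1-\cL_z)^{-1}=A_z^{-1}+k(z)^{-1}A_z^{-1}\,\Pi\,A_z^{-1}
\qquad(0<|z|\le r_0).
\]
This proves the theorem in that disc. Case (i) with $b_1=r_0/2$, together with
\eqref{perturb} and a Neumann series, covers the rest of a strip
$|\Re z|\le\eta_0$, for a suitable $\eta_0\le r_0/2$.
\end{proof}

The rest of the section proves Proposition \ref{apriori}.

\subsection{A reduction}
Write $\cL=\cL_{ib}$ and $g=f-\cL f$. Since $f-\cL^nf=\sum_{j<n}\cL^jg$, we
have $\|f-\cL^nf\|\le n\|g\|$ and $\|f-\cL^nf\|_b\ll n\|g\|_b$. Lemma \ref{LY}
then gives
\[
D(f)\ll\theta^nD(f)+\la b\ra^{2-\delta}\bigl(\|f\|^2+n^2\|g\|_b^2\bigr).
\]
Fixing a large $n$, we obtain the regularity estimate
\begin{equation}\label{regular}
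\la b\ra^{\delta-2}D(f)\ll\|f\|^2+\|g\|_b^2 .
\end{equation}

Next put $U_\g=\rho(\g)^{-1}f\circ\g$ and $f_\g=(\g')^{ib}U_\g$, so that
$\cL^nf=\sum_{|\g|=n}p_\g f_\g$. Expanding the square and using
\eqref{markov},
\[
\sum_{|\g|=n}\int p_\g\,|f_\g-f|^2\,d\nu
=2\Re\la f-\cL^nf,f\ra\le2n\|f\|\,\|g\| .
\]
Hence for each $N$ there is $C_N$, depending only on $N$ and $\G$, such that
$\int_{J_\g}|f_\g-f|^2d\mu\le C_N\|f\|\,\|g\|$ whenever $|\g|\le N$. Set
\[
E_N=\theta^{(2-2\delta)N}\la b\ra^{\delta-2}D(f)+C_N\|f\|\,\|g\| .
\]
With $K$ as in Lemma \ref{contract}, we have shown that
\begin{equation}\label{two}
\int_{J_\g}|f_\g-f|^2\,d\mu\le E_N\quad(|\g|\le N),\qquad\quad
\la b\ra^{\delta-2}D_K(U_\g)\ll E_N\quad(|\g|=N).
\end{equation}

\medskip\noindent\textbf{Claim.}
\emph{There is $N_0=N_0(\G)$ such that, in both cases of Proposition
\ref{apriori}, $\|f\|^2\ll E_N$ for all $N\ge N_0$, with a constant independent
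of $N$.}
\medskip

By \eqref{regular}, the claim gives
\[
\|f\|^2\ll\theta^{(2-2\delta)N}\bigl(\|f\|^2+\|g\|_b^2\bigr)
+C_N\|f\|\,\|g\|_b .
\]
As $\delta<1$, we can fix $N$ so large that the term in $\|f\|^2$ on the right
is absorbed. Then $\|f\|\ll\|g\|_b$, and \eqref{regular} yields the
proposition. It remains to prove the claim.

\subsection{Non-zero frequencies}
Assume (i), and let $J\subset I_{c_0}$ be a basic arc. Choose a letter
$c\ne c_0^{\pm1}$, and put $\alpha=c^N$ and $\beta=c^{-N}$. Then
$J\subset J_\alpha\cap J_\beta$. Consider on $J$ the phase
\[
\Theta(x)=\log\beta'(x)-\log\alpha'(x)=2\log\frac{|c^Nx|}{|c^{-N}x|}.
\]
Let $x_+,x_-$ be the coordinates of $x$ in a basis of unit eigenvectors of $c$,
the expanding one first. These eigenvectors lie in $I_c$ and $I_{c^{-1}}$, so
$x_+$ and $x_-$ do not vanish on $J$. As $N\to\infty$, the phase converges in
$C^1(J)$ to $2\log|x_+/x_-|$, whose derivative has no zero. Hence, for
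$N\ge N_0$,
\[
|\Theta(x)-\Theta(y)|\asymp|x-y|\qquad(x,y\in J).
\]

Let $r=r_1/\la b\ra$, where $r_1=r_1(\G)>0$ is small. For $x\in\Lambda\cap J$
and $y\in\Lambda\cap B(x,r)$ we then have $y\in J$ and
$|b|\,|\Theta(x)-\Theta(y)|\le1$. Since $|b|\ge b_1$, it follows that
$|e^{ib\Theta(x)}-e^{ib\Theta(y)}|\gg|x-y|/r$. By \eqref{classical}, a fixed
proportion of the mass of $B(x,r)$ lies at distance $\gg r$ from $x$. Thus
\begin{equation}\label{osc}
\int_{B(x,r)}\bigl|e^{ib\Theta(x)}-e^{ib\Theta(y)}\bigr|^2d\mu(y)\gg r^\delta .
\end{equation}

Put $\Delta=U_\alpha-e^{ib\Theta}U_\beta$. Then $|\Delta|=|f_\alpha-f_\beta|$,
so $\int_J|\Delta|^2d\mu\ll E_N$ by \eqref{two}. The triangle inequality gives
\[
\bigl|e^{ib\Theta(x)}-e^{ib\Theta(y)}\bigr|\,|U_\beta(x)|
\le|U_\alpha(x)-U_\alpha(y)|+|U_\beta(x)-U_\beta(y)|+|\Delta(x)|+|\Delta(y)| .
\]
Square this and integrate over the pairs in $J\times J$ with $|x-y|<r$. By
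\eqref{osc} and \eqref{classical},
\[
r^\delta\int_J|U_\beta|^2d\mu
\ll r^2\bigl(D_J(U_\alpha)+D_J(U_\beta)\bigr)+r^\delta\int_J|\Delta|^2d\mu .
\]
Since $r^{2-\delta}\ll\la b\ra^{\delta-2}$, the bounds \eqref{two} give
$\int_J|U_\beta|^2d\mu\ll E_N$. As $|U_\beta|=|f_\beta|$, they also give
$\int_J|f|^2d\mu\ll E_N$. Summing over $J$ proves the claim in case (i).

\subsection{Frequency zero}
Assume (ii), so that $f_\g=U_\g$. Let $K$ be a double arc. Since $|\cA|\ge4$,
there is a letter $c$ with $K\cap I_{c^{-1}}=\emptyset$. Put $\alpha=c^N$. For
$x,y\in\Lambda\cap K$,
\[
|f(x)-f(y)|\le|f(x)-f_\alpha(x)|+|U_\alpha(x)-U_\alpha(y)|+|f_\alpha(y)-f(y)| .
\]
So $\iint_{K\times K}|f(x)-f(y)|^2d\mu\,d\mu\ll E_N$ by \eqref{two}. In other
words, $f$ is within $O(E_N^{1/2})$ of a constant in $L^2(K,\mu)$. Consecutive
double arcs share a basic arc, so their constants agree up to $O(E_N^{1/2})$.
Going once round $S$, we find that
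\[
\|f-v\|^2\ll E_N,\qquad\text{where }v=\int f\,d\nu .
\]
For any $c\in\cA$ and $x\in\Lambda\cap J_c$,
\[
|\rho(c)v-v|\le|v-f(c\cdot x)|+|f_c(x)-f(x)|+|f(x)-v| .
\]
Squaring and integrating gives $|\rho(c)v-v|^2\ll E_N$. Since $\Pi f=0$, the
vector $v$ is orthogonal to the constants, and \eqref{expand} gives
$|v|^2\ll E_N$. This proves the claim in case (ii), and with it Proposition
\ref{apriori} and Theorem \ref{resolvent}. \qed

\section{A renewal theorem}

Let $\varphi:S\times\R\to V$ satisfy $\|\varphi\|_{\Lip}\le1$ and
$\varphi(x,u)=0$ for $|u|\ge R$. Put $\bar\varphi=\iint\varphi\,d\mu\,du$. For
$y\in I$ and $t\ge0$ define
\[
N_t(y)=\sum_{\g:\ y\in J_\g}\g'(y)^\delta\,\rho(\g)^{-1}
\varphi\bigl(\g\cdot y,\ t+\log\g'(y)\bigr).
\]

\begin{theorem}\label{renewal}
We have
$N_t(y)=\bar\tau^{-1}h(y)\,P\bar\varphi
+O\bigl(e^{-\eta_0t/2}+(1+t)\dist(y,\Lambda)\bigr)$.
\end{theorem}

\begin{proof}
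For $x\in\Lambda$ put $F_z(x)=h(x)^{-1}\int\varphi(x,u)e^{-zu}\,du$. This is an
entire function of $z$ with values in $\cH$. Let $|\Re z|\le\eta_0$ and
$b=\Im z$. Then $\|F_z\|\ll\la b\ra^{-1}$ and $D(F_z)\ll1$, so $\|F_z\|_b\to0$
uniformly as $|b|\to\infty$. Plancherel's theorem in $u$ gives, on each
vertical line in this strip,
\[
\int\la b\ra^2\|F_z\|^2\,db\ll1,\qquad\int D(F_z)\,db\ll1 .
\]
Since $2-\delta>1$, the Cauchy--Schwarz inequality yields
$\int\|F_z\|_b\,db\ll1$.

Apply Laplace inversion to each term of $N_t$, and sum over the lengths of
words using \eqref{l2}. We obtain, in $L^2(\nu;V)$,
\[
\frac{N_t}{h}
=\frac1{2\pi i}\int_{\Re z=\eta_0}e^{zt}\sum_{n\ge0}\cL_z^nF_z\,dz
=\frac1{2\pi i}\int_{\Re z=\eta_0}e^{zt}(1-\cL_z)^{-1}F_z\,dz .
\]
By Theorem \ref{resolvent} we may move the contour to $\Re z=-\eta_0$. The
residue at $0$ is $\Pi F_0/\bar\tau=P\bar\varphi/\bar\tau$. So the error
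$\mathcal E_t=N_t-\bar\tau^{-1}h\,P\bar\varphi$ satisfies
$\|\mathcal E_t\|\ll e^{-\eta_0t}$.

On a basic arc, the term of $N_t$ indexed by $\g$ has Lipschitz constant
$O(\ell_\g^\delta)$, by Lemma \ref{dist}. It vanishes identically unless
$\ell_\g\gg e^{-t}$, which forces $|\g|\ll1+t$. By \eqref{sum}, $\mathcal E_t$
has Lipschitz constant $O(1+t)$ on $I$. For $y\in\Lambda$, averaging over
$B(y,r)$ with respect to $\mu$ now gives
\[
|\mathcal E_t(y)|\ll r^{-\delta/2}e^{-\eta_0t}+(1+t)r .
\]
Taking $r=e^{-\eta_0t}$ proves the theorem on $\Lambda$. The Lipschitz bound
extends it to $I$.
\end{proof}

\section{Uniform mixing of the Haar measure and the BMS measure}

\subsection{Sums over the whole group}
In a matrix coefficient the sum runs over all of $\G$, and involves $\g^{-1}$
as well as $\g$. We reduce such sums to Theorem \ref{renewal} by freezing the
last letters of $\g$.

\begin{prop}\label{count}
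Let $\xi,y\in S$, let $\varphi$ be as in Section 4, and let $\omega:S\to V$ be
even with $\|\omega\|_{\Lip}\le1$. Suppose that $\varphi(x,u)=0$ when
$d(x,\xi)\le1/R$, and that $\omega(x)=0$ when $d(x,y)\le1/R$. Then, for $t$
large in terms of $\G$ and $R$,
\begin{multline*}
\sum_{\g\in\G}\g'(y)^\delta
\bigl\la\rho(\g)^{-1}\varphi(\g\cdot y,\,t+\log\g'(y)),\
\omega(\g^{-1}\cdot\xi)\bigr\ra_V\\
=\frac1{\bar\tau}\Bigl\la P\bar\varphi,\
\int\omega(x)\,d(x,y)^{-2\delta}\,d\mu(x)\Bigr\ra_V+O(e^{-\eta t}),
\end{multline*}
where $\eta>0$ depends only on $\G$ and $\kappa$.
\end{prop}

\begin{proof}
Let $M=\max_{c\in\cA}\|c\|$ and $m=\lfloor t/(4\log M)\rfloor$. A word $\beta$
of length $m$ satisfies $\beta'\ge\ell_\beta\ge e^{-t/2}$ on $S$. In particular
$e^{-t/2}\ll\theta^m$. Fix $w\in S\setminus I$, and put
$x_\beta=\beta^{-1}\cdot w\in I_{\beta^{-1}}$.

Call $\g$ \emph{active} if $\varphi(\g\cdot y,t+\log\g'(y))\ne0$. For such $\g$
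we have $\ell_\g\le\g'(y)\asymp e^{-t}$, so $|\g|>m$. Write $\g=\alpha\beta$ as
a reduced product with $|\beta|=m$. We first show that
\begin{equation}\label{near}
d(\g^{-1}\cdot\xi,\ x_\beta)\ll\theta^m .
\end{equation}
Since $d(\xi,\g\cdot y)\ge1/R$, the identity \eqref{mob} gives
\[
(\g^{-1})'(\xi)=\g'(y)\,\frac{d(\g^{-1}\cdot\xi,y)^2}{d(\xi,\g\cdot y)^2}
\ll e^{-t}.
\]
Also $(\g^{-1})'(w)\ll\ell_\g\ll e^{-t}$, by Lemma \ref{dist}. Using
\eqref{mob} again, $d(\g^{-1}\cdot\xi,\g^{-1}\cdot w)\ll e^{-t}$. Both
$\g^{-1}\cdot w$ and $x_\beta$ lie in $I_{\beta^{-1}}$, so \eqref{near} follows
from \eqref{sum}.

Call $\beta$ \emph{far} if $d(x_\beta,y)\ge1/(2R)$. If $\beta$ is not far, then
$\omega$ vanishes on $I_{\beta^{-1}}$, and by \eqref{near} it vanishes at
$\g^{-1}\cdot\xi$ for every active $\g$ ending in $\beta$. So only far $\beta$
contribute.

Let $\beta$ be far. Then $d(y,I_{\beta^{-1}})\ge1/(3R)$, which has three
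consequences.
\begin{enumerate}
\item We have $\g'(y)\asymp\ell_\g$ for every $\g$ ending in $\beta$, by Lemma
\ref{dist}. If $\g$ is active, this forces $|\g|\ll t$.
\item The point $\beta\cdot y$ lies in $I_c$, where $c$ is the first letter of
$\beta$. So $\alpha\beta$ is reduced exactly when $\beta\cdot y\in J_\alpha$.
\item We have $\dist(\beta\cdot y,\Lambda)\ll\theta^m$. Indeed, for
$x\in\Lambda\cap J_\beta$, the identity \eqref{mob} gives
$d(\beta\cdot y,\beta\cdot x)\ll\ell_\beta$.
\end{enumerate}
By (1), \eqref{sum} and \eqref{near}, replacing $\omega(\g^{-1}\cdot\xi)$ by
$\omega(x_\beta)$ costs $O(t\theta^m)$ in total. By (2), the resulting sum is
\[
\sum_{\beta\text{ far}}\beta'(y)^\delta
\bigl\la\rho(\beta)^{-1}N_{t+\log\beta'(y)}(\beta\cdot y),\
\omega(x_\beta)\bigr\ra_V .
\]
Here $t/2\le t+\log\beta'(y)\ll t$, and
$\sum_{\beta\text{ far}}\beta'(y)^\delta\ll1$. Apply Theorem \ref{renewal},
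using (3) and $\rho(\beta)^{-1}P=P$. The sum becomes
\[
\frac1{\bar\tau}\Bigl\la P\bar\varphi,\
\sum_{\beta\text{ far}}\beta'(y)^\delta h(\beta\cdot y)\,\omega(x_\beta)
\Bigr\ra_V+O\bigl(e^{-\eta_0t/4}+t\theta^m\bigr).
\]
By \eqref{hid}, the inner sum is a Riemann sum for
$\int\omega(x)d(x,y)^{-2\delta}d\mu(x)$ over the sets $I_{\beta^{-1}}$, with
error $O(\theta^m)$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Let $(\lambda,\sigma)$ be either $(\Leb,1)$ or $(\mu,\delta)$. For bounded $t$
every term in the theorem is $O([\G:\G']\,\|\psi_1\|_{C^1}\|\psi_2\|_{C^1})$,
so we assume that $t$ is large.

Fix $\chi\in C_c^\infty(G)$ with $\sum_{\g\in\G}\chi(\g g)=1$ for all $g$ lying
over $Q$. Define $\Phi_j:G\to V$ by
\[
\Phi_j(g)(\G'\g)=\chi(g)\,\psi_j(\G'\g g).
\]
These functions have support in a fixed compact set, and
$\|\Phi_j\|_{C^1}\ll[\G:\G']^{1/2}\|\psi_j\|_{C^1}$. The vector
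$\sum_\g\rho(\g)^{-1}\Phi_1(\g g)$ has value $\psi_1(\G'\g_0g)$ at the coset
$\G'\g_0$. Unfolding therefore gives
\[
\mathcal C(t):=\int_{\G'\ba G}\psi_1(ga_t)\psi_2(g)\,dm^{\lambda,\lambda}
=\sum_{\g\in\G}\int_G
\bigl\la\rho(\g)^{-1}\Phi_1(\g ga_t),\ \Phi_2(g)\bigr\ra_V\,
dm^{\lambda,\lambda}(g).
\]

Write $g=(x,y,s)$, use \eqref{action}, and substitute $\xi=\g\cdot x$ in the
term indexed by $\g$. By \eqref{mob} and conformality,
\[
d(x,y)^{-2\sigma}\,d\lambda(x)
=\g'(y)^\sigma\,d(\xi,\g\cdot y)^{-2\sigma}\,d\lambda(\xi).
\]
Moreover $e^{(\sigma-\delta)t}\g'(y)^\sigma=\g'(y)^\delta e^{(\sigma-\delta)u}$
for $u=t+\log\g'(y)$. Hence we have the exact formula
\begin{multline*}
e^{(\sigma-\delta)t}\,\mathcal C(t)=\iiint\sum_{\g\in\G}\g'(y)^\delta
\bigl\la\rho(\g)^{-1}\varphi_{\xi,s}(\g\cdot y,\,t+\log\g'(y)),\\
\omega_{y,s}(\g^{-1}\cdot\xi)\bigr\ra_V\,d\lambda(\xi)\,d\lambda(y)\,ds,
\end{multline*}
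where
\[
\varphi_{\xi,s}(x,u)
=d(\xi,x)^{-2\sigma}e^{(\sigma-\delta)(u+s)}\,\Phi_1(\xi,x,u+s),\qquad
\omega_{y,s}(x)=e^{(\delta-\sigma)s}\,\Phi_2(x,y,s).
\]
Only a bounded range of $s$ contributes. In that range these functions have
Lipschitz norms $O(\|\Phi_1\|_{C^1})$ and $O(\|\Phi_2\|_{C^1})$, and they
satisfy the support conditions of Proposition \ref{count} with $R=R(Q)$.
Comparing with \eqref{measures},
\[
\int\bar\varphi_{\xi,s}\,d\lambda(\xi)=m^{\lambda,\mu}(\Phi_1),\qquad
\iiint\omega_{y,s}(x)\,d(x,y)^{-2\delta}\,d\mu(x)\,d\lambda(y)\,ds
=m^{\mu,\lambda}(\Phi_2).
\]
The coordinates of these two vectors sum to $m^{\lambda,\mu}(\psi_1)$ and
$m^{\mu,\lambda}(\psi_2)$ respectively. So Proposition \ref{count} yields
\begin{equation}\label{final}
e^{(\sigma-\delta)t}\,\mathcal C(t)
=\frac{m^{\lambda,\mu}(\psi_1)\,m^{\mu,\lambda}(\psi_2)}{\bar\tau\,[\G:\G']}
+O\bigl([\G:\G']\,\|\psi_1\|_{C^1}\|\psi_2\|_{C^1}e^{-\eta t}\bigr).
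\end{equation}

To identify $\bar\tau$, take $\G'=\G$, $\lambda=\mu$, and $\psi_1=\psi_2$ equal
to $1$ on the compact, flow invariant support of $m^{\BMS}$. Letting
$t\to\infty$ in \eqref{final} gives $\bar\tau=m^{\BMS}(\G\ba G)$. Thus
$\bar\tau\,[\G:\G']=m^{\BMS}(\G'\ba G)$ in general, and the two cases of
\eqref{final} are \eqref{haar} and \eqref{bms} for $\G'$. \qed

\end{document}
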